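# Synergistic Learning of a Latent Distribution from Unequally Precise Measurements: Minimax Rates and Optimal Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** How well can the distribution of a latent parameter be learned when some units are measured accurately and others poorly? We study Gaussian, Poisson and binomial measurements with known but arbitrary precisions, and estimate the mixing distribution on $[0,1]^d$ in the Wasserstein distance $W_1$. We determine the minimax risk for every list of precisions, up to factors depending only on $d$ (Result I). In dimension one, a large noisy sample and a small clean sample together can give a polynomially faster rate than either gives separately (Result II). If each of two samples has risk at least $\varepsilon$, the best possible joint risk has order $\varepsilon^{3/2}$ for $d=1$, improves on $\varepsilon$ only logarithmically for $d=2$, and has order $\varepsilon$ for $d\ge3$ (Result III). With a budget of $B$ measurements in dimension one, equal allocation gives $(B\log B)^{-1/4}$ at best. A fixed unequal allocation gives $B^{-1/3}$, and no sequential procedure has a faster rate (Result IV). The gains come from role separation: noisy units determine the coarse features of the distribution, and precise units determine the fine ones.

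## 1 Introduction

What does a large, crude sample add to a small, precise one? In many studies each unit carries a latent parameter, such as a student's chance of answering a question correctly (Lord, 1969). The goal is the distribution $G$ of this parameter across units, which is the prior of empirical Bayes. Units are rarely measured equally well, because numbers of trials, exposures and standard errors vary.

Sharp Wasserstein rates for $G$ are known in several models with a common precision. Results for unequal precisions require a smooth density, finitely many atoms, or noise levels of comparable size (Section 2). To our knowledge, the minimax risk over all $G$ has remained open, even for two precision levels. We determine it for every design.

Our starting point is an idea of Xiang, Zhou and Yang (2026). They study two regression samples, one observing a function and the other its integral. The samples are limited by different parts of the problem, so the joint rate can beat both separate rates. They call the mechanism *role separation* and the outcome the *synergistic learning phenomenon* (SLP).

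A similar structure is present here. In dimension one, $W_1$ is the $L_1$ distance between distribution functions, so the loss integrates the error. The error of a clean sample therefore lies mostly at coarse scales, whereas a noisy sample fails at fine scales. We assign roles at all scales simultaneously and prove that this is optimal.

Our main results are the following.

- **Arbitrary precisions (Results I–II).** One explicit series gives the minimax risk of every design, with no logarithmic gap. A quadratic program with no tuning parameter attains it. For a noisy and a clean sample, the series gives the sample sizes at which the SLP occurs.
- **Limits of synergy (Result III).** The largest gain from pooling two samples is polynomial for $d=1$, logarithmic for $d=2$, and bounded for $d\ge3$.
- **Allocation (Result IV).** The optimal rate from $B$ measurements is $B^{-1/(d+2)}$, with or without sequential sampling. For $d=1$, every equal allocation is polynomially worse.

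Section 2 reviews earlier work and Section 3 sets up the model. Section 4 states Results I–IV, Section 5 compares them, and Section 6 concludes. All proofs are in Appendices A–D.

## 2 Related Work

**A common precision.** For $N$ coins tossed $t$ times each, Tian, Kong and Valiant (2017) obtained the rate $1/t$ when $t$ is at most of order $\log N$. Vinayak et al. (2019) obtained $(t\log N)^{-1/2}$ for $\log N\preceq t\preceq N^{2/9-\epsilon}$, and Musco et al. (2025) widened this range. For compactly supported $G$ and fixed noise, the rate is $\log\log N/\log N$ in the Gaussian model (Wu and Yang, 2020) and the Poisson model (Miao et al., 2024). Durot and Mukherjee (2024) treat a common noise level that tends to zero, and Lee and Kennedy (2026) treat smooth binomial mixing densities. Our formula covers equal precisions, but our contribution concerns unequal ones.

**Unequal precisions.** Delaigle and Meister (2008) estimate a smooth density under squared error by weighting observations separately at each frequency. Our weights follow the same principle. Lee, Baćak and Kennedy (2025) bound the error of a kernel estimator of a smooth binomial mixing density through the harmonic mean of the trial counts. Soloff, Guntuboyina and Sen (2025) give logarithmic Wasserstein bounds for Gaussian noise with covariances bounded above and below.

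The closest work is Daras, Cherapanamjeri and Daskalakis (2025). They obtain Wasserstein rates for Gaussian mixtures with a given number of atoms and unequal variances, all at least one. They also find that noisy and clean data serve different purposes. We allow every $G$ on the cube and every noise level, including zero.

**Synergy and allocation.** The SLP is due to Zhou and Yang (2025), and we use the terminology of Xiang, Zhou and Yang (2026). Sequential sampling of latent units has been studied for scalar functionals by Lee and Valiant (2021) and Wang et al. (2022). The offline benchmark of the latter measures all units equally often. Geometric allocation across accuracy levels is the idea behind multilevel Monte Carlo (Giles, 2008; Giles and Haji-Ali, 2019). Result IV concerns the whole distribution and assumes no smoothness.

**Tools.** Our upper bound uses the Chebyshev moment inequality of Musco et al. (2025), which we reprove in the form needed. Our lower bound combines the van Trees inequality (Gill and Levit, 1995) with Lipschitz truncation, as used in random matching by Ambrosio, Stra and Trevisan (2019) and Bobkov and Ledoux (2021).

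## 3 Problem Setup and the Synergy Ratio

Let $\theta_1,\dots,\theta_N$ be independent draws from an unknown probability measure $G$ on $[0,1]^d$. Unit $i$ has a known precision $t_i\in(0,\infty]$ and yields an observation $X_i$. Given the latent parameters, all coordinates of all observations are independent, with $X_{ij}\sim P_{\theta_{ij},t_i}$. Here $P_{\theta,t}$ is one of

$$
\mathcal N(\theta,1/t),\qquad \mathrm{Poisson}(t\theta),\qquad \mathrm{Binomial}(t,\theta).
$$

In the binomial model, finite precisions are integers. A unit with $t_i=\infty$ is *clean*, meaning that $X_i=\theta_i$.

We call $\mathbf t=(t_1,\dots,t_N)$ the *design*. Its minimax risk is

$$
R(\mathbf t)=\inf_{\hat G}\sup_G\ \mathbb E_G\,W_1(\hat G,G),
$$

where the supremum is over all probability measures on $[0,1]^d$. The symbols $\preceq$ and $\asymp$ denote inequality and equality up to constants depending only on $d$, unless stated otherwise. We write $A\ll B$ when $A/B\to0$.

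**Definition 1** (after Xiang, Zhou and Yang, 2026). Let $\mathbf t\oplus\mathbf t'$ be the design that pools two independent samples. Their *synergistic advantage ratio* is

$$
\mathrm{SAR}=\frac{\min\{R(\mathbf t),R(\mathbf t')\}}{R(\mathbf t\oplus\mathbf t')}.
$$

A sequence of pairs of designs exhibits the SLP if $\mathrm{SAR}\to\infty$.

## 4 Minimax Rates under Unequal Precision

### 4.1 Result I: Arbitrary Designs

#### 4.1.1 Setting

Write $\exp_k(z)=\sum_{r=0}^k z^r/r!$ for the truncated exponential. For $k\ge1$, define

$$
\lambda_k(t)=\frac1{\exp_k(k^2/t)},\qquad I_k=\sum_{i=1}^N\lambda_k(t_i).
$$

In the binomial model we instead set $\lambda_k(t)=0$ when $k>t$. A clean unit has $\lambda_k=1$ for all $k$. The sequence $I_k$ is nonincreasing, and it acts as the effective sample size for features of width $1/k$.

#### 4.1.2 Main result

**Theorem 1** (Minimax rate for every design). *In each of the three models, for every $d\ge1$ and every design $\mathbf t$,*

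$$
R(\mathbf t)\ \asymp\ \Psi(\mathbf t):=\Bigl(\sum_{k\ge1}\frac{k^{d-3}}{I_k+k^d}\Bigr)^{1/2}.
$$

The constants depend on neither $N$ nor the precisions. The estimator, constructed in Appendix B, matches weighted estimates of the Chebyshev moments of $G$. It solves a convex quadratic program whose size is polynomial in $N$ for fixed $d$.

### 4.2 Result II: A Noisy Sample and a Clean Sample

#### 4.2.1 Setting

Let $d=1$. A source sample has $n$ units of precision $t<\infty$, and a target sample has $n_T$ clean units. Write $R(n,n_T)$ for the joint minimax risk, and put

$$
\kappa=\min\{k\ge1:\ n\lambda_k(t)\le n_T+k\}.
$$

Beyond degree $\kappa$, the source no longer changes the order of the terms in Theorem 1.

#### 4.2.2 Main result

**Theorem 2** (Minimax rate for two samples). *For all $t$ and all $n,n_T\ge0$ with $n+n_T\ge1$,*

$$
R(n,n_T)\ \asymp\ \frac1{\sqrt{n+n_T}}+\frac1{\sqrt{\kappa\,(n_T+\kappa)}}.
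$$

**Corollary 3** (SLP window and SAR). *Fix $0<\tau<1$, and let $t=\lceil n^\tau\rceil$ and $L=\sqrt{t\log n}$. As $n\to\infty$, with constants depending on $\tau$,*

$$
R(n,n_T)\asymp
\begin{cases}
L^{-1}, & n_T\preceq L \quad\text{(source dominates)},\\
(Ln_T)^{-1/2}, & L\ll n_T\preceq n/L,\\
n^{-1/2}, & n/L\preceq n_T\ll n,\\
n_T^{-1/2}, & n_T\succeq n\quad\text{(target dominates)}.
\end{cases}
$$

*The SLP occurs exactly when $L\ll n_T\ll n$. In that window,*

$$
\mathrm{SAR}\asymp\min\{n_T/L,\ L,\ n/L^2,\ n/n_T\}^{1/2}.
$$

The separate risks are of order $1/L$ and $n_T^{-1/2}$, and they agree at $n_T\asymp L^2$. On the second branch, the noisy sample multiplies the effective size of the clean sample by $L$. This product rate corresponds to the rate $(nn_T)^{-1/2}$ that Xiang, Zhou and Yang (2026) state for an integral link.

**Remark 1** (Low precision). In the binomial model, $n\ge e^t(n_T+t+1)$ implies $\kappa=t+1$. For $n_T\ge t$, the separate rates $1/t$ and $n_T^{-1/2}$ then combine to $(tn_T)^{-1/2}$.

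In the Gaussian and Poisson models with $t=1$, we have $\log(1/\lambda_k)\asymp k\log(ek)$. Hence $\kappa\asymp\log n/\log\log n$ when $n_T\le\sqrt n$. Even fixed noise thus increases the effective clean sample size by an unbounded factor.

### 4.3 Result III: The Largest Possible Synergy

#### 4.3.1 Setting

We now allow any dimension and any two designs. Define

$$
R^\star(\varepsilon)=\inf\{R(\mathbf t\oplus\mathbf t'):\ R(\mathbf t)\ge\varepsilon,\ R(\mathbf t')\ge\varepsilon\}.
$$

#### 4.3.2 Main result

**Theorem 4** (Synergy and dimension). *For all sufficiently small $\varepsilon>0$,*

$$
R^\star(\varepsilon)\asymp
\begin{cases}
\varepsilon^{3/2}, & d=1,\\
\varepsilon\,\Bigl(\dfrac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}\Bigr)^{1/2}, & d=2,\\
\varepsilon, & d\ge3.
\end{cases}
$$

*In each case the order is attained by one clean sample and one sample of common precision.*

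In particular, no sequence of pairs of designs exhibits the SLP when $d\ge3$.

### 4.4 Result IV: Allocation of a Measurement Budget

#### 4.4.1 Setting

By sufficiency, a unit of integer precision $t$ is equivalent to $t$ replicate measurements of precision one. Suppose that $B$ replicates may be taken from an unlimited pool of independent units. We compare three kinds of procedure.

- A *balanced* procedure measures every selected unit equally often.
- A *static* procedure fixes integer precisions with $\sum_it_i\le B$ in advance.
- A *sequential* procedure chooses the unit for each replicate using the past data, and may randomize.

Let $R_{\rm bal}(B)$, $R_{\rm stat}(B)$ and $R_{\rm seq}(B)$ be the minimax risks when both the procedure and the estimator are optimized.

#### 4.4.2 Main result

**Theorem 5** (Optimal allocation). *For $B\ge2$ and every $d$,*

$$
R_{\rm stat}(B)\asymp R_{\rm seq}(B)\asymp B^{-1/(d+2)}.
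$$

*For $d=1$, we have $R_{\rm bal}(B)\asymp(B\log B)^{-1/4}$.*

An optimal static design measures $\lceil 2^{Jd+3(J-j)/2}\rceil$ units $4^j$ times each, for $j=0,\dots,J$, where $2^J\asymp B^{1/(d+2)}$. For example, learning the distribution of coin biases to accuracy $\varepsilon$ takes order $\varepsilon^{-3}$ tosses. With equal numbers of tosses per coin it takes order $\varepsilon^{-4}/\log(1/\varepsilon)$.

**Remark 2** (Unknown bounded noise). Let $d=1$, and suppose that each unit produces i.i.d. responses in $[0,1]$ with mean $\theta_i$ and an otherwise unknown law. Replacing each response $Y$ by a $\mathrm{Bernoulli}(Y)$ variable gives the binomial model, which is also a special case. The binomial rates are therefore minimax in this larger model.

## 5 Unified Characterization of the Gains

Table 1 collects the rates.

| Result | Setting | Benchmark | Combined or optimal rate |
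|---|---|---|---|
| II | $d=1$, $L\ll n_T\ll n$ | $\min(L^{-1},n_T^{-1/2})$ | $(Ln_T)^{-1/2}+n^{-1/2}$ |
| III | Best pair, $d=1$ | $\varepsilon$ | $\varepsilon^{3/2}$ |
| III | Best pair, $d=2$ | $\varepsilon$ | $\varepsilon\sqrt{\log\log(1/\varepsilon)/\log(1/\varepsilon)}$ |
| III | Best pair, $d\ge3$ | $\varepsilon$ | $\varepsilon$ |
| IV | Budget $B$, $d=1$ | $(B\log B)^{-1/4}$ | $B^{-1/3}$ |

*Table 1. The benchmark is the better separate sample in Results II–III and the best balanced design in Result IV.*

**Mechanism.** Features of width about $1/M$ contribute $M^{d-2}/(I_M+M^d)$ to the squared risk. For a clean sample of size $n_T\ge M^d$, this is of order $M^{d-2}/n_T$. When $d=1$, the largest contributions come from coarse scales, which a noisy sample estimates well. The noisy sample is limited by fine scales, where the clean sample's error is small.

**Ordering across dimensions.** When $d=2$, all scales that the clean sample resolves contribute equally, so removing some of them gains only a logarithmic factor. When $d\ge3$, every design is limited by the finest scale it resolves. Two samples then have the same kind of bottleneck, and role separation cannot improve the rate.

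## 6 Discussion and Conclusion

In all three models, a design affects the order of the Wasserstein risk only through the sequence $I_k$. This identifies when noisy data help clean data and how a budget should be spent. In dimension one, unequal precision is necessary for the optimal rate, while sequential sampling is not.

**Limitations.** The precisions are known, do not depend on the latent parameters, and are the same across the coordinates of a unit. We treat compact support and $W_1$ loss, and we do not identify sharp constants or report numerical experiments. Whether the nonparametric maximum likelihood estimator attains Theorem 1 for every design remains open.

## Appendix A: Notation and Elementary Bounds

The index $M$ ranges over $1,2,4,\dots$, and $c,C$ are positive constants depending only on $d$. Let $T_k$ be the Chebyshev polynomial, so that $T_k(\cos\phi)=\cos k\phi$. For $\mathbf k\in\mathbb N_0^d$, put

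$$
T_{\mathbf k}(x)=\prod_jT_{k_j}(x_j),\qquad \gamma_{\mathbf k}(\phi)=\prod_j\cos k_j\phi_j .
$$

We write $|\mathbf k|$ for the Euclidean norm. Integrals over $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ use the uniform probability measure.

The multinomial theorem gives $\exp_k(z)^m\le\exp_{mk}(mz)$ for $z\ge0$. Consequently,

$$
\lambda_{2k}(t)\le\lambda_k(t)^2,\qquad \lambda_k(t)\ge e^{-k^2/t},\tag{1}
$$

where the second bound requires $k\le t$ in the binomial model. Keeping one term of $\exp_k$ gives $\lambda_k(t)\le(rt/k^2)^r$ for $1\le r\le k$. With $r=\lceil\log n\rceil$ and $n\ge2$, this yields

$$
n\lambda_k(t)\le1\quad\text{whenever}\quad k\ge3\bigl(\sqrt{t\log n}+\log n\bigr).\tag{2}
$$

Put $y_M=M^{d-2}/(I_M+M^d)$. Since $I_k$ is nonincreasing, the part of $\Psi^2$ with $M\le k<2M$ lies between $cy_M$ and $Cy_{2M}$. Hence

$$
\Psi(\mathbf t)^2\asymp\sum_My_M=\sum_M\frac{M^{d-2}}{I_M+M^d}.\tag{3}
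$$

Let $V(\theta)$ equal $1$, $\theta$ and $\theta(1-\theta)$ in the Gaussian, Poisson and binomial models, respectively. Let $t_{[r]}=t^r$ in the first two models and $t_{[r]}=t(t-1)\cdots(t-r+1)$ in the third. The next identity is classical (see Morris, 1982).

**Lemma 6.** *Let $X\sim P_{\theta,t}$ with $t<\infty$ and $0<\theta<1$. Let $f$ be bounded or a polynomial, and put $u(\theta)=\mathbb E_\theta f(X)$. Then*

$$
\mathbb E_\theta f(X)^2=\sum_{r\ge0}\frac{V(\theta)^r\,u^{(r)}(\theta)^2}{r!\,t_{[r]}},
$$

*where the sum stops at $r=t$ in the binomial model.*

*Proof.* Let $p_\theta$ be the density of $X$. For small $h,h'$, the expectation $\mathbb E_\theta[p_{\theta+h}p_{\theta+h'}/p_\theta^2]$ equals $e^{thh'/V}$ in the first two models and $(1+hh'/V)^t$ in the third. Comparing coefficients shows that the functions $(\partial_\theta^rp_\theta)/p_\theta$ are orthogonal, with squared norms $r!\,t_{[r]}/V^r$.

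These functions are polynomials in $X$ of degree $r$. They are complete in $L_2(P_{\theta,t})$ because $X$ has finite exponential moments. Their inner products with $f$ are $u^{(r)}(\theta)$, so the claim is Parseval's identity. ∎

## Appendix B: The Upper Bound in Theorem 1

### B.1 Unbiased estimation of Chebyshev moments

**Lemma 7.** *Let $k\ge1$, and assume $t\ge2k$ in the binomial model. There is a function $q_{k,t}$ such that, for all $\theta\in[0,1]$,*

$$
\mathbb E_\theta\,q_{k,t}(X)=T_k(\theta/2),\qquad \mathbb E_\theta\,q_{k,t}(X)^2\le\exp_k(5k^2/t).
$$

*Proof.* For $t=\infty$, take $q_{k,t}(X)=T_k(X/2)$. Otherwise, $\mathbb E_\theta X^r$ is a polynomial in $\theta$ of degree exactly $r$ for $r\le k$. Some polynomial $q_{k,t}$ therefore has mean $u(\theta)=T_k(\theta/2)$.

We next bound the derivatives of $u$. Let $x\in(-1,1)$ and $w\in\mathbb C$, and write $x+w=\cos(\alpha+i\beta)$ with $\alpha,\beta$ real. Then

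$$
|T_k(x+w)|\le e^{k|\beta|},\qquad 2\cosh\beta=|1+x+w|+|1-x-w|.
$$

For $a>0$ we have $|a+w|\le a+\operatorname{Re}w+|w|^2/(2a)$. Applying this to both terms gives

$$
2+\beta^2\le2\cosh\beta\le2+\frac{|w|^2}{1-x^2}.
$$

Since $\theta/2\in[0,1/2]$, it follows that $|u(\theta+w)|\le e^{k|w|/\sqrt3}$.

For $r\ge1$, Cauchy's estimate on the circle of radius $\sqrt3\,r/k$, together with $r!\le r^r$, gives $|u^{(r)}(\theta)|\le(ek/\sqrt3)^r$. Also $|u(\theta)|\le1$.

Now apply Lemma 6, using $V\le1$, $t_{[r]}\ge(t/2)^r$ for $r\le k$, and $2e^2/3<5$. This proves the bound for $0<\theta<1$. The endpoints follow by continuity. ∎

Set $q_{0,t}=1$. Let $\mathbf k\ne0$ and $k=\max_jk_j$. If $\lambda_{3dk}(t)>0$, then $Q_{\mathbf k,t}(X)=\prod_jq_{k_j,t}(X_j)$ is defined and has conditional mean $T_{\mathbf k}(\theta/2)$. Its second moment is at most

$$
\exp_k(5k^2/t)^d\le\exp_{dk}(5dk^2/t)\le1/\lambda_{3dk}(t).
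$$

Put $m_{\mathbf k}(G)=\int T_{\mathbf k}(\theta/2)\,dG(\theta)$. When $I_{3dk}>0$, define

$$
\hat m_{\mathbf k}=\frac1{I_{3dk}}\sum_i\lambda_{3dk}(t_i)\,Q_{\mathbf k,t_i}(X_i),
$$

omitting terms of weight zero. Then

$$
\mathbb E\,\hat m_{\mathbf k}=m_{\mathbf k}(G),\qquad \operatorname{Var}\hat m_{\mathbf k}\le1/I_{3dk}.\tag{4}
$$

### B.2 From moments to the Wasserstein distance

For an integer $K\ge0$, write

$$
\|m\|_K^2=\sum_{1\le\max_jk_j\le K}\frac{m_{\mathbf k}^2}{|\mathbf k|^2}.
$$

**Lemma 8** (after Musco et al., 2025). *For probability measures $G,G'$ on $[0,1]^d$,*

$$
W_1(G,G')\preceq\frac1{K+1}+\|m(G)-m(G')\|_K.
$$

*Proof.* Let $f$ be 1-Lipschitz on $\mathbb R^d$. The function $U(\phi)=f(2\cos\phi_1,\dots,2\cos\phi_d)$ is 2-Lipschitz and even in each coordinate.

The Jackson kernel is an even, nonnegative trigonometric polynomial of degree at most $K$, with integral one and first absolute moment at most $C/(K+1)$ (DeVore and Lorentz, 1993, Chapter 7). Convolving $U$ with this kernel in each coordinate gives a 2-Lipschitz function

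$$
\tilde U=\sum_{\max_jk_j\le K}b_{\mathbf k}\gamma_{\mathbf k},\qquad \|U-\tilde U\|_\infty\preceq\frac1{K+1}.
$$

By Parseval's identity, $\sum|\mathbf k|^2b_{\mathbf k}^2\le2^d\int|\nabla\tilde U|^2\le2^{d+2}$.

At $\phi_j=\arccos(\theta_j/2)$ we have $U(\phi)=f(\theta)$ and $\gamma_{\mathbf k}(\phi)=T_{\mathbf k}(\theta/2)$. The Cauchy–Schwarz inequality now bounds $\int f\,d(G-G')$ as claimed, and Kantorovich duality completes the proof. ∎

### B.3 The estimator and its risk

Let $K$ be the largest $k\ge1$ with $I_{3dk}\ge k^d$, or $K=0$ if there is none. Note that $K^d\le N$. Take a regular grid in $[0,1]^d$ with mesh of order $(K+1)^{-1-d/2}$. Let $\hat G$ minimize $\|m(G')-\hat m\|_K$ over probability measures $G'$ on the grid. If there are ties, take the weight vector of least Euclidean norm.

Let $G^\circ$ be obtained by rounding $G$ to the grid. Since $|T_k'|\le2k$ on $[0,1/2]$, we have $\|m(G^\circ)-m(G)\|_K\preceq1/(K+1)$. Comparing $\hat G$ with $G^\circ$ gives

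$$
\|m(\hat G)-m(G)\|_K\le2\|\hat m-m(G)\|_K+\frac C{K+1}.
$$

At most $Ck^{d-1}$ indices satisfy $\max_jk_j=k$. Hence (4) and Lemma 8 give

$$
\{\mathbb E\,W_1(\hat G,G)\}^2\preceq\sum_{k\le K}\frac{k^{d-3}}{I_{3dk}}+\sum_{k>K}k^{-3}.
$$

We have $I_{3dk}\ge k^d$ for $k\le K$, and $I_{3dk}<k^d$ for $k>K$. The right side is therefore at most

$$
2\sum_{k\ge1}\frac{k^{d-3}}{I_{3dk}+k^d}
\le2(3d)^3\sum_{k\ge1}\frac{(3dk)^{d-3}}{I_{3dk}+(3dk)^d}
\preceq\Psi(\mathbf t)^2.
$$

This proves the upper bound. ∎

## Appendix C: The Lower Bound in Theorem 1

We construct a prior that perturbs all relevant scales at once, and show that two draws from the posterior are far apart. Throughout, $\vartheta(\phi)=(\sin^2(\phi_j/2))_j$ maps $\mathbb T^d$ onto $[0,1]^d$. The symbol $\mathbb E_0$ refers to the model in which $\phi$ is uniform and the latent parameter is $\vartheta(\phi)$.

### C.1 Information at one frequency

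**Lemma 9.** *Let $X$ be an observation of precision $t$. If $k_j\ge2M$ for all $j$, then*

$$
\mathbb E_0\bigl\{\mathbb E_0(\gamma_{\mathbf k}(\phi)\mid X)^2\bigr\}\le\lambda_M(t).
$$

*Proof.* The left side factors over coordinates, and each factor is at most one. We may therefore take $d=1$. The case $t=\infty$ is immediate, so let $t<\infty$.

Put $f(X)=\mathbb E_0(\cos k\phi\mid X)$ and $\chi=\mathbb E_0f(X)^2$. Let $x=\cos\phi=1-2\theta$, and let $\nu$ be its arcsine law. Since $|f|\le1$, the function $u(x)=\mathbb E_\theta f(X)$ is smooth on $[-1,1]$. By the definition of $f$,

$$
\chi=\int uT_k\,d\nu .
$$

In the binomial model with $k>t$, $u$ is a polynomial of degree less than $k$, so $\chi=0$. In all remaining binomial cases we have $M\le t$.

Differentiating Chebyshev's equation $l$ times gives

$$
\bigl\{(1-x^2)^{l+1/2}T_k^{(l+1)}\bigr\}'=-(k^2-l^2)(1-x^2)^{l-1/2}T_k^{(l)}.
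$$

Put $\mu_r=\prod_{l<r}(k^2-l^2)$. Integrating by parts $r$ times, with vanishing boundary terms, yields

$$
\int(1-x^2)^ru^{(r)}T_k^{(r)}\,d\nu=\mu_r\chi,\qquad
\int(1-x^2)^r\bigl(T_k^{(r)}\bigr)^2d\nu=\frac{\mu_r}2.
$$

For $r\le M$ we have $\mu_r\ge M^{2r}$. The Cauchy–Schwarz inequality then gives

$$
\int(1-x^2)^r\bigl(u^{(r)}\bigr)^2d\nu\ge2M^{2r}\chi^2 .
$$

The integrand equals $\{\theta(1-\theta)\}^r(\partial_\theta^ru)^2$. Integrate Lemma 6 against $\nu$, keep the terms with $r\le M$, and use $V\ge\theta(1-\theta)$ and $t_{[r]}\le t^r$. This gives $\chi\ge2\chi^2\exp_M(M^2/t)$, which proves the claim. ∎

### C.2 A multiscale prior

Let $M^*$ be the smallest power of two with $I_{M^*}\le(M^*)^d$. For $M\le M^*$, set

$$
s_M=\frac1{10}\Bigl(\frac{M^d}{I_M+M^d}\Bigr)^{1/2},\qquad
\sigma^2=\sum_{M\le M^*}\frac{s_M^2}{M^2}.
$$

If $M<M^*$, then $I_M\ge I_{M^*/2}>(M^*/2)^d$, so $s_M\le(2M/M^*)^{1/2}/10$. Also $s_{M^*}\le1/10$. Hence $\sum_Ms_M\le1/2$.

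The terms of (3) beyond $M^*$ sum to at most $(M^*)^{-2}$, while $y_{M^*}\ge(M^*)^{-2}/2$. Therefore

$$
\sigma\asymp\Psi(\mathbf t).\tag{5}
$$

Define disjoint blocks of frequencies and weights on them by

$$
\Lambda_M=\{\mathbf k:2M<k_j<4M\text{ for all }j\},\qquad
h_{\mathbf k}=\prod_j\Bigl(1-\frac{|k_j-3M|}M\Bigr)\quad(\mathbf k\in\Lambda_M).
$$

Direct summation gives $\sum_{\mathbf k\in\Lambda_M}h_{\mathbf k}^2\ge(2M/3)^d$.

Let $Z_M\subset\mathbb T^d$ be the regular grid with $8M$ points in each coordinate, including the origin. Since $k_j+k_j'<8M$, we have

$$
\frac1{|Z_M|}\sum_{z\in Z_M}\gamma_{\mathbf k}(z)\gamma_{\mathbf k'}(z)=2^{-d}\,\mathbf 1\{\mathbf k=\mathbf k'\}
\qquad(\mathbf k,\mathbf k'\in\Lambda_M).\tag{6}
$$

Put $\eta_M(\phi,z)=\sum_{\mathbf k\in\Lambda_M}h_{\mathbf k}\gamma_{\mathbf k}(z)\gamma_{\mathbf k}(\phi)$. This kernel is a product over coordinates of the factors

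$$
\frac12\sum_{\pm}\cos\{3M(\phi_j\pm z_j)\}\,\Phi_M(\phi_j\pm z_j),
$$

where $\Phi_M(x)=\sum_{|l|<M}(1-|l|/M)e^{ilx}$ is the Fejér kernel. The Fejér kernel is nonnegative and has average one over any translate of the one-dimensional grid. Thus

$$
\frac1{|Z_M|}\sum_{z\in Z_M}|\eta_M(\phi,z)|\le1.
$$

For coefficients $a=(a_{M,z})$ in $[-1,1]$, define

$$
g_a(\phi)=1+\sum_{M\le M^*}\frac{s_M}{|Z_M|}\sum_{z\in Z_M}a_{M,z}\,\eta_M(\phi,z).
$$

This is a probability density with values in $[1/2,3/2]$, and it is even in each coordinate. Let $G_a$ be the law of $\vartheta(\phi)$ when $\phi$ has density $g_a$.

Draw the $a_{M,z}$ independently from the density $\cos^2(\pi x/2)$ on $[-1,1]$, whose Fisher information is $\pi^2$. Generate the data $\mathbf X$ under $G_a$. Let $a'$ be a draw from the posterior, conditionally independent of $a$ given $\mathbf X$. Then $(a,\mathbf X)$ and $(a',\mathbf X)$ have the same law, so the triangle inequality gives

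$$
\mathbb E\,W_1(G_a,G_{a'})\le2R(\mathbf t).\tag{7}
$$

Finally, put $\omega(\phi)=\prod_j\sin^2\phi_j$. This weight offsets the degeneracy of $\vartheta$ at the boundary of the cube. Multiplication by $\omega$ shifts each coordinate of a frequency by at most two. Hence $\omega(g_a-1)$ is a linear combination of functions $\gamma_{\mathbf k}$ with all $k_j\ge1$, and we may define

$$
w_a=(-\Delta)^{-1}\{\omega(g_a-1)\},\qquad w=w_a-w_{a'} .
$$

### C.3 Second and fourth moments

We claim that

$$
\mathbb E\int|\nabla w|^2\succeq\sigma^2,\qquad \mathbb E\int|\nabla w|^4\preceq\sigma^4.\tag{8}
$$

*Second moment.* Fix $M\le M^*$ and $\mathbf k\in\Lambda_M$. Put

$$
\xi_{\mathbf k}(a)=\int\omega g_a\gamma_{\mathbf k},\qquad
D=\sum_{z\in Z_M}\gamma_{\mathbf k}(z)\frac{\partial}{\partial a_{M,z}}.
$$

By (6), $Dg_a=2^{-d}s_Mh_{\mathbf k}\gamma_{\mathbf k}$. Since $\int\omega\gamma_{\mathbf k}^2=4^{-d}$, we get $D\xi_{\mathbf k}=8^{-d}s_Mh_{\mathbf k}$.

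Relative to the uniform model, $X_i$ has density $\ell_i=\mathbb E_0(g_a(\phi)\mid X_i)\ge1/2$. By Lemma 9, the Fisher information of the data in direction $D$ is

$$
\sum_i\mathbb E_0\frac{(D\ell_i)^2}{\ell_i}\le2s_M^2I_M\le M^d.
$$

By (6), the information of the prior in this direction is $\pi^2(4M)^d$.

Let $\mathsf S$ be $D$ applied to the logarithm of the joint density of $(a,\mathbf X)$. The data score has conditional mean zero given $a$, so the two informations add and $\mathbb E\,\mathsf S^2\preceq M^d$.

The prior density vanishes on the boundary of its support. Integration by parts in $a$ therefore gives, for $\hat\xi=\mathbb E(\xi_{\mathbf k}(a)\mid\mathbf X)$,

$$
\mathbb E\{(\hat\xi-\xi_{\mathbf k}(a))\,\mathsf S\}=D\xi_{\mathbf k}.
$$

The Cauchy–Schwarz inequality yields the van Trees bound

$$
\mathbb E\{\xi_{\mathbf k}(a)-\xi_{\mathbf k}(a')\}^2=2\,\mathbb E\{\hat\xi-\xi_{\mathbf k}(a)\}^2\succeq\frac{s_M^2h_{\mathbf k}^2}{M^d}.
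$$

By Parseval's identity,

$$
\int|\nabla w|^2\ge2^d\sum_{M\le M^*}\sum_{\mathbf k\in\Lambda_M}\frac{\{\xi_{\mathbf k}(a)-\xi_{\mathbf k}(a')\}^2}{|\mathbf k|^2}.
$$

Taking expectations, and using $|\mathbf k|\asymp M$ and $\sum_{\Lambda_M}h_{\mathbf k}^2\succeq M^d$, proves the first half of (8).

*Fourth moment.* Fix a coordinate $j$ and a point $\phi$. For $\mathbf k\in\Lambda_M$, put $v_{\mathbf k}=\partial_j(-\Delta)^{-1}(\omega\gamma_{\mathbf k})(\phi)$. The Fourier coefficients of $\omega\gamma_{\mathbf k}$ have absolute sum at most one, and its frequencies have norm at least $2M-1\ge M$. Hence $|v_{\mathbf k}|\le1/M$.

We can write $\partial_jw_a(\phi)=\sum_{M,z}a_{M,z}\zeta_{M,z}$, where

$$
\zeta_{M,z}=\frac{s_M}{|Z_M|}\sum_{\mathbf k\in\Lambda_M}h_{\mathbf k}\gamma_{\mathbf k}(z)v_{\mathbf k}.
$$

By (6) and $|\Lambda_M|\le|Z_M|$,

$$
\sum_{z\in Z_M}\zeta_{M,z}^2=\frac{2^{-d}s_M^2}{|Z_M|}\sum_{\mathbf k\in\Lambda_M}h_{\mathbf k}^2v_{\mathbf k}^2\le\frac{s_M^2}{M^2}.
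$$

The $a_{M,z}$ are independent, centered and bounded by one, so $\mathbb E\{\partial_jw_a(\phi)\}^4\le3\sigma^4$. The same holds for $a'$, which has the same law as $a$. Minkowski's inequality proves the second half of (8).

### C.4 Passing to the Wasserstein distance

**Lemma 10.** *For all $a,a'$ and every $\rho>0$,*

$$
\int|\nabla w|^2\le C\rho\,W_1(G_a,G_{a'})+C\rho^{-2}\int|\nabla w|^4 .
$$

*Proof.* Let $H$ be the Hardy–Littlewood maximal function of $|\nabla w|$. We use two standard facts, applied to the periodic extension of $w$. The first is the maximal inequality $\int H^4\le C\int|\nabla w|^4$. The second is the pointwise inequality (see Hajłasz, 1996)

$$
|w(x)-w(x')|\le C\operatorname{dist}(x,x')\{H(x)+H(x')\}.
$$

The restriction of $w$ to $A=\{H\le\rho\}$ is thus $C\rho$-Lipschitz. Extend it to a $C\rho$-Lipschitz function $F$ on $\mathbb T^d$, taking $F=0$ if $A$ is empty.

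Almost everywhere on $A$ we have $\nabla F=\nabla w$. Off $A$, both $|\nabla w|^2$ and $|\nabla F\cdot\nabla w|$ are at most $CH^2\le CH^4/\rho^2$. Since $-\Delta w=\omega(g_a-g_{a'})$, it follows that

$$
\int|\nabla w|^2\le\int F\omega\,(g_a-g_{a'})+C\rho^{-2}\int|\nabla w|^4 .
$$

The function $\omega(g_a-g_{a'})$ has integral zero and is even in each coordinate. We may therefore average $F$ over sign changes and subtract $F(0)$ without changing the first integral on the right. After this, $F$ is even in each coordinate and $|F|\le C\rho$.

Write $F\omega=f\circ\vartheta$. On $[0,\pi]^d$,

$$
|\partial_j(F\omega)|\le C\rho\sin\phi_j,\qquad \frac{\partial\vartheta_j}{\partial\phi_j}=\frac12\sin\phi_j .
$$

Hence $f$ is $C\rho$-Lipschitz on $[0,1]^d$, and

$$
\int F\omega\,(g_a-g_{a'})=\int f\,d(G_a-G_{a'})\le C\rho\,W_1(G_a,G_{a'}).
$$

This proves the lemma. ∎

Take expectations in Lemma 10 with $\rho=C_0\sigma$. By (7) and (8),

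$$
c\sigma^2\le CC_0\sigma R(\mathbf t)+C\sigma^2/C_0^2.
$$

Choosing the constant $C_0$ large enough gives $R(\mathbf t)\succeq\sigma$. Together with (5), this completes the proof of Theorem 1. ∎

## Appendix D: Proofs of Results II–IV

### D.1 Proof of Theorem 2

Here $I_k=n\lambda_k+n_T$, where $\lambda_k=\lambda_k(t)$. The term $k=1$ of $\Psi^2$ is at least $1/(n+n_T+1)$. For $k\ge\kappa$ we have $n\lambda_k\le n_T+k$, so the terms with $\kappa\le k<2\kappa$ sum to at least $c/\{\kappa(n_T+\kappa)\}$. This proves the lower bound.

For the upper bound, split the sum (3) into three parts.

1. The terms with $M\ge\kappa$ sum to at most $2/\{\kappa(n_T+\kappa)\}$.
2. The terms with $M<\kappa$ and $\lambda_M\ge1/4$ sum to at most $8/(n+n_T)$.
3. Each remaining term is at most $x_M=1/(Mn\lambda_M)$.

In the third part, (1) shows that $x_M$ at least doubles from one scale to the next. These terms therefore sum to at most $2x_{M'}$, where $M'$ is the largest power of two below $\kappa$. Since $M'\ge\kappa/2$ and $n\lambda_{M'}>n_T+M'$, we have $x_{M'}\le4/\{\kappa(n_T+\kappa)\}$. ∎

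### D.2 Proof of Corollary 3

By (2), $\kappa\preceq L\ll t$. The second bound in (1) and the definition of $\kappa$ then give

$$
\kappa^2\ge t\log\frac n{n_T+\kappa}.\tag{9}
$$

We claim that, for all $n_T\ge0$,

$$
R(n,n_T)\asymp(n+n_T)^{-1/2}+\{L(n_T+L)\}^{-1/2}.\tag{10}
$$

If $n_T\le n^{1-\tau/4}$, then (9) gives $\kappa\asymp L$, and (10) follows from Theorem 2.

If $n^{1-\tau/4}<n_T\le n/4$, then (9) gives $\kappa\succeq\sqrt t$. Both $\kappa n_T$ and $Ln_T$ are then at least of order $n$, so the first term dominates in Theorem 2 and in (10). The first term also dominates when $n_T>n/4$. This proves (10).

Since $L^2\ll n$, (10) gives the four branches and $R(n,0)\asymp1/L$. Theorem 2 gives $R(0,n_T)\asymp n_T^{-1/2}$. Taking ratios yields the SLP window and the SAR. ∎

### D.3 Proof of Theorem 4

For a large power of two $K$, put

$$
S_K=\sum_{M\le K}M^{d-2},\qquad \Sigma_K=\sum_{M\ge K}\frac{M^{d-2}}{S_KK^2+M^d}.
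$$

For $d=1$, $d=2$ and $d\ge3$, respectively, $S_K$ has order $1$, $\log K$ and $K^{d-2}$. Summing the series shows that $\Sigma_K$ has order

$$
K^{-3},\qquad \frac{\log\log K}{K^2\log K},\qquad K^{-2}.
$$

It suffices to bound $R^\star(\varepsilon)^2$ on both sides by multiples of $\Sigma_K$ with $K\asymp1/\varepsilon$.

*Lower bound.* If $R(\mathbf t)\ge\varepsilon$, then $\sum_My_M\ge c\varepsilon^2$. Choose $K\asymp1/\varepsilon$ so that $\sum_{M>K}M^{-2}\le c\varepsilon^2/2$. Since $y_M\le M^{-2}$, and $I_M\ge I_K$ for $M\le K$, we get

$$
I_K\preceq S_K/\varepsilon^2\asymp S_KK^2 .
$$

The same holds for $\mathbf t'$. Effective sample sizes add under pooling, so the pooled design has $I_M\preceq S_KK^2$ for all $M\ge K$. By (3), its squared risk is at least of order $\Sigma_K$.

*Upper bound.* Let $\mathbf t'$ consist of $\lceil S_KK^2\rceil$ clean units. Since $K^d\le S_KK^2$, the terms of (3) with $M\le K$ give $R(\mathbf t')\succeq1/K$.

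Let $\mathbf t$ consist of $K^{d+3}$ units of precision $\lceil K^2/\log K\rceil$. By (2), this design has $I_k\le1$ for $k\ge CK$, so $R(\mathbf t)\succeq1/K$. By (1), it has $I_K\ge K^{d+2}$.

Applying (3) to the pooled design gives

$$
R(\mathbf t\oplus\mathbf t')^2\preceq S_KK^{-d-2}+\Sigma_K\preceq\Sigma_K.
$$

Take $K\asymp1/\varepsilon$ with a small enough constant that both separate risks are at least $\varepsilon$. ∎

### D.4 Proof of Theorem 5

We may assume that $B$ is large.

*Static upper bound.* For $j=0,\dots,J$, take $N_j=\lceil2^{Jd+3(J-j)/2}\rceil$ units of precision $4^j$. The total cost is

$$
\sum_jN_j4^j\le2\cdot2^{J(d+2)}\sum_j2^{-(J-j)/2}\le7\cdot2^{J(d+2)}.
$$

Let $J$ be the largest integer for which the last expression is at most $B$. By (1), $I_{2^j}\ge N_j/e$. Hence (3) gives

$$
\Psi^2\preceq\sum_{j\le J}\frac{2^{j(d-2)}}{N_j}+4^{-J}
\le4^{-J}\Bigl(1+\sum_{j\le J}2^{-(J-j)(d-1/2)}\Bigr)\preceq B^{-2/(d+2)}.
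$$

*Sequential lower bound.* We use Assouad's method. Let $K\ge1$ be an integer and $\delta=1/(4K)$. Let $x_1,\dots,x_{K^d}$ be the points whose coordinates lie in $\{1/4+2\delta l:0\le l<K\}$.

For $b\in\{0,1\}^{K^d}$, let $G_b$ be uniform on the points $x_l+\delta b_l(1,0,\dots,0)$. All possible atoms lie in $[1/4,3/4]^d$ and are at least $\delta$ apart. Thus

$$
W_1(G_b,G_{b'})\ge\delta K^{-d}\operatorname{Ham}(b,b'),\tag{11}
$$

where $\operatorname{Ham}$ is the Hamming distance.

Generate each unit by drawing its label $l$ uniformly, and reveal all labels to the procedure. This can only reduce the minimax risk. Let $P_b$ be the law of the resulting experiment, and let $B_l$ count the replicates taken from units with label $l$.

Write $b^{(l)}$ for $b$ with bit $l$ reversed. In each of the three models, this change alters the law of one replicate from label $l$ by at most $C\delta^2$ in Kullback–Leibler divergence. The chain rule gives

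$$
\mathrm{KL}(P_b\,\|\,P_{b^{(l)}})\le C\delta^2\,\mathbb E_bB_l,\qquad \sum_lB_l\le B.
$$

By the inequalities of Pinsker and Jensen, the average of $\mathrm{TV}(P_b,P_{b^{(l)}})$ over $b$ and $l$ is at most $(C\delta^2B/K^d)^{1/2}$. This is at most $1/2$ for $K=\lceil C_1B^{1/(d+2)}\rceil$, with $C_1$ a large constant. Under a uniform prior on $b$, every estimator of $b$ therefore has expected Hamming error at least $K^d/4$.

Given $\hat G$, let $G_{\hat b}$ be the nearest member of the family in $W_1$. Then $W_1(\hat G,G_b)\ge W_1(G_{\hat b},G_b)/2$, and (11) gives

$$
R_{\rm seq}(B)\ge\delta/8\succeq B^{-1/(d+2)}.
$$

Since $R_{\rm seq}\le R_{\rm stat}$, the first assertion follows.

*Balanced designs for $d=1$.* Suppose that $N$ units are measured $t$ times each, with $Nt\le B$. Theorem 2 with $n_T=0$ gives a risk of order $N^{-1/2}+1/\kappa$. By (2), $\kappa\preceq\sqrt{t\log B}+\log B$.

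If $t\le\log B$, the risk is at least of order $1/\log B$. Otherwise it is at least of order

$$
\sqrt{t/B}+(t\log B)^{-1/2}\ge2(B\log B)^{-1/4}.
$$

Both cases give the lower bound.

For the upper bound, take $t=\lceil\sqrt{B/\log B}\,\rceil$ and $N=\lfloor B/t\rfloor$. Then $\kappa\preceq(B\log B)^{1/4}\ll t$. As in (9),

$$
\kappa^2\ge t\log(N/\kappa)\succeq t\log B.
$$

Both $N^{-1/2}$ and $1/\kappa$ are therefore of order $(B\log B)^{-1/4}$. ∎
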